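# A short proof of the four moment theorem for covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the four moment theorem for individual eigenvalues of sample covariance matrices, due to Tao and Vu in the bulk and to Wang up to the edge. The proof uses no gap estimate, local Marchenko–Pastur law or eigenvalue rigidity. It treats the bulk, the soft edges and the hard edge together, and it needs only a bounded moment of some order greater than 8.

## 1. Introduction

For a $p\times n$ matrix $X$ with $p\le n$, let $0\le\lambda_1(X)\le\dots\le\lambda_p(X)$ be the eigenvalues of $XX^*$. The numbers $\lambda_j(M/\sqrt n)$ are then the nontrivial eigenvalues of the covariance matrix $\frac1nM^*M$. Its other $n-p$ eigenvalues vanish identically.

Two complex random variables *match to order $q$* if the mixed moments of their real and imaginary parts agree up to total degree $q$.

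**Theorem 1.** Fix $C_0>8$, $C_*\ge1$, $y_0\in(0,1]$, $k\ge1$, $\varepsilon>0$ and $q\in\{3,4\}$. Let $y_0n\le p\le n$. Let $M$ and $M'$ be $p\times n$ random matrices, each with independent complex entries of mean $0$, variance $1$ and $C_0$-th absolute moment at most $C_*$. Suppose that corresponding entries match to order $q$. Write $\lambda_j=\lambda_j(M/\sqrt n)$ and $\lambda'_j=\lambda_j(M'/\sqrt n)$.

Let $G:\mathbb R^k\to\mathbb R$ be smooth and bounded, and put $B=\max_{1\le d\le5}\|\nabla^dG\|_\infty$. Then for all $j_1,\dots,j_k\in\{1,\dots,p\}$ and $n\ge n_0$,
$$
\bigl|\mathbb EG(n\lambda_{j_1},\dots,n\lambda_{j_k})-\mathbb EG(n\lambda'_{j_1},\dots,n\lambda'_{j_k})\bigr|
\le C\bigl(\|G\|_\infty\, n^{2-C_0/4}+B\,n^{\varepsilon-(q-3)/10}\bigr).\tag{1}
$$
Here $C$ and $n_0$ depend only on the fixed parameters.

This contains both parts of Wang's Four Moment Theorem [W], which is stated for $C_0=10^4$ and an unspecified small $c_0$.

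**Corollary 2.** Let $p/n\to y\in(0,1]$ and $C_0\ge9$. For large $n$, the left side of (1) is at most $n^{-c_0}$ in each of the following cases.

1. The entries match to order $4$, $|\nabla^dG|\le n^{c_0}$ for $0\le d\le5$, and $0<c_0<1/20$.
2. The entries match to order $3$, $|\nabla^dG|\le n^{-dc_1}$ for $0\le d\le5$, and $0<c_0<\min(c_1,1/4)$. Here $c_1>0$ is arbitrary.

*Proof.* The right side of (1) is $O(n^{c_0+\varepsilon-1/10})$ in the first case and $O(n^{-1/4}+n^{\varepsilon-c_1})$ in the second. Take $\varepsilon$ small. ∎

### Previous work

Tao and Vu proved the four moment theorem for Wigner matrices [TV1, TV2] and for bulk eigenvalues of covariance matrices [TV3]. Wang [W] extended the latter to the edge. The edge estimates of [W] are written for $y<1$, and the case $y=1$ is addressed in a remark. These proofs differentiate the eigenvalues themselves, which puts eigenvalue gaps in the denominators. They need a local law, delocalization of eigenvectors, a truncated comparison theorem, and a gap theorem proved by backward induction through minors.

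Erdős, Yau and Yin [EYY] introduced the simpler Green function comparison method. Pillai and Yin [PY] developed it for covariance matrices, and Knowles and Yin [KY] applied it to individual eigenvalues of Wigner matrices. Building on [KY], Landon, Lopatto and Marcinek [LLM] constructed *regularized eigenvalues* in the bulk, which remove the need for a gap theorem. Benigni and Lopatto [BL] extended this construction to all indices. It uses the local law, rigidity and the Helffer–Sjöstrand formula. In a related bulk comparison, Zhang [Z] replaces that formula by a residue expansion of the Fermi function, and still uses the local law and rigidity.

The simplest route to Wang's theorem that I know from the literature is thus to adapt [LLM, BL] to covariance matrices, with the local law and rigidity of [PY, BEKYY] as inputs. I do not know of a written version in the generality of [W]. Those inputs have long proofs. As stated, they also assume all moments and exclude the lower edge when $p/n\to1$. Local laws at the hard edge of square matrices are proved in [CMS, KM].

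### What is new

The proof below keeps the idea of regularized eigenvalues and removes those inputs, in two steps.

* **Deterministic smoothing by finitely many determinants (§3).** A rational kernel makes the smoothed counting function a finite linear combination of arguments of $\det(XX^*-z)$. The resulting smooth eigenvalue is close to the true one for *every* matrix, so rigidity is not needed. The determinant is a quadratic polynomial in each entry, which replaces both functional calculus and resolvent expansions.
* **An upper bound in place of a local law (§5).** We need only bound the coefficients of that polynomial. Diagonal resolvent entries can be large near $z=0$, but they enter only through a product that stays bounded. A short continuity argument proves this without solving the Marchenko–Pastur equation or studying its stability.

No result of random matrix theory is quoted, not even a bound on the operator norm. Beyond elementary facts, we use only the Marcinkiewicz–Zygmund inequality. The argument also lowers the moment assumption to $C_0>8$, gives an explicit exponent, and is uniform in $y_0\le p/n\le1$. The separate gap theorem of [W] is neither used nor reproved.

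Several ideas are borrowed. Lindeberg replacement for random matrices is from [C, TV1], and was applied to log-determinants in [TV4]. Integrating a cutoff of a smoothed counting function is from [KY, LLM]. Continuity in the spectral parameter is the standard method for local laws [ESY, EYY]. The monotonicity in Step 5 of §5 appears in [BKY].

**Conventions.** Constants $C$ depend only on the fixed parameters, and $n$ is large. An event has *overwhelming probability* if it fails with probability $O_D(n^{-D})$ for every $D$. We take $\varepsilon\le1/20$ and prove (1) with $10\varepsilon$ in place of $\varepsilon$, which suffices. For a complex variable $u$, $\nabla_u$ is the gradient in $(\operatorname{Re}u,\operatorname{Im}u)$.

## 2. Changing one entry

For $z=E+\mathrm i\eta$ with $\eta>0$, put
$$R=(XX^*-z)^{-1},\qquad S=(X^*X-z)^{-1}.$$
Then $RX=XS$ and $X^*RX=I+zS$. Hence
$$
H=\begin{pmatrix}-zI&X\\X^*&-I\end{pmatrix}
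\quad\text{satisfies}\quad
H^{-1}=\begin{pmatrix}R&RX\\X^*R&zS\end{pmatrix},\qquad \det H=(-1)^n\det(XX^*-z).
$$
Let $X_u=X+ue_ae_b^*$, where $u\in\mathbb C$. Passing from $X$ to $X_u$ changes two entries of $H$. The identity $\det(I+UV)=\det(I+VU)$ reduces the ratio of determinants to a $2\times2$ determinant:
$$
P_z(u):=\frac{\det(X_uX_u^*-z)}{\det(XX^*-z)}
=\bigl(1+\bar u\,(RX)_{ab}\bigr)\bigl(1+u\,(X^*R)_{ba}\bigr)-|u|^2\,zR_{aa}S_{bb}.\tag{2}
$$
The quantity to control is therefore
$$
\Gamma(X,z)=\max_{a\le p,\ b\le n}\ \max\bigl\{|(RX)_{ab}|,\ |(X^*R)_{ba}|,\ |zR_{aa}S_{bb}|^{1/2}\bigr\}.
$$

## 3. Smooth eigenvalues

Fix an integer $m$ with $(2m-1)\varepsilon\ge2$. The following lemma is deterministic.

**Lemma 3.** Let $0<h\le1$ and $\eta=n^{-\varepsilon}h$. For each $j\le p$ there is a smooth function $\tilde\lambda_j:\mathbb C^{p\times n}\to\mathbb R$ with the following properties.

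(a) $|\tilde\lambda_j(X)-\lambda_j(X)|\le h$ for every $X$.

(b) Suppose that $\|X\|\le n/2$, $\gamma\ge1$, and $\Gamma(X,E+\mathrm il\eta)\le\gamma$ for all $E\in[0,n^2]$ and $l=1,\dots,m$. Then for every entry $(a,b)$,
$$|\nabla_u^d\,\tilde\lambda_j(X_u)|\le Ch\gamma^d\qquad\text{for } |u|\le\frac1{10\gamma},\quad 1\le d\le5.$$

*Proof.* Let $\theta$ be the distribution function of the probability density proportional to $\prod_{l=1}^m(t^2+l^2)^{-1}$. By partial fractions, there are real constants $\alpha_l$ such that
$$\theta(t)=\tfrac12+\sum_{l=1}^m\alpha_l\arctan(t/l).$$
By the choice of $m$,
$$\theta(-n^\varepsilon)=1-\theta(n^\varepsilon)\le Cn^{-(2m-1)\varepsilon}\le\frac1{4n}.\tag{3}$$

Define the smoothed counting function
$$N_E(X)=\sum_{\nu=1}^p\theta\Bigl(\frac{E-\lambda_\nu(X)}\eta\Bigr).$$
Put $z_l=E+\mathrm il\eta$. For real $\lambda$ we have $\arg(\lambda-z_l)=-\frac\pi2-\arctan\frac{E-\lambda}{l\eta}$. Thus
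$$N_E(X)=\text{const}-\sum_{l=1}^m\alpha_l\arg\det(XX^*-z_l),\tag{4}$$
with continuous branches of the argument. These determinants never vanish, so $N_E(X)$ is smooth in $(E,X)$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Set
$$\tilde\lambda_j(X)=\int_0^\infty\chi\bigl(j-N_E(X)\bigr)\,dE .$$
By (3),
$$
N_E(X)\le j-\tfrac34\ \text{ if }E\le\lambda_j(X)-h,\qquad
N_E(X)\ge j-\tfrac14\ \text{ if }E\ge\lambda_j(X)+h.
$$
So outside the window $|E-\lambda_j(X)|<h$, the integrand equals $\mathbf 1_{E<\lambda_j(X)}$ and all its derivatives in $X$ vanish. This proves smoothness and (a).

For (b), let $E\in[0,n^2]$. By (2), $P_{z_l}(u)$ is a quadratic polynomial in $\gamma u$ and $\gamma\bar u$ with coefficients of modulus at most $2$. On the disc $|u|\le1/(10\gamma)$ we have $|P_{z_l}-1|\le1/4$, and so $|\nabla_u^d\log P_{z_l}|\le C\gamma^d$. By (4),
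$$N_E(X_u)=N_E(X)-\sum_l\alpha_l\operatorname{Im}\log P_{z_l}(u).$$
The chain rule gives $|\nabla_u^d\,\chi(j-N_E(X_u))|\le C\gamma^d$. Only those $E\ge0$ with $|E-\lambda_j(X_u)|<h$ contribute to $\nabla^d_u\tilde\lambda_j(X_u)$. They form a set of length at most $2h$, which lies in $[0,n^2]$ because $\|X_u\|\le n/2+1$. ∎

## 4. Truncation and quadratic forms

Call a complex random variable $\xi$ *admissible* if, for a fixed constant $K$,
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=\frac1n,\qquad \mathbb E|\xi|^5\le Kn^{-5/2},\qquad |\xi|\le Kn^{-1/4}.$$
A vector or matrix is admissible if its entries are independent and admissible. An admissible $p\times n$ matrix satisfies $\|X\|\le\|X\|_{\mathrm{HS}}\le Kn^{3/4}\le n/2$.

**Lemma 4.** Let $\zeta$ have mean $0$, variance $1$ and $\mathbb E|\zeta|^{C_0}\le C_*$. On an extension of the probability space there is an admissible $\xi$, with $K=K(C_0,C_*)$, such that:

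* $\mathbb P(\xi\ne\zeta/\sqrt n)\le Cn^{-C_0/4}$;
* the mixed moments of $\xi$ and $\zeta/\sqrt n$ of degree at most $4$ differ by at most $Cn^{-5/2}$.

*Proof.* Let $\tau=n^{1/4}$, let $U$ be an independent uniform variable on $[0,1]$, and put
$$\Omega=\{|\zeta|>\tau\}\cup\{U\le\tau^{-C_0}\}.$$
Then $\tau^{-C_0}\le\mathbb P(\Omega)\le C\tau^{-C_0}$. Hence $\mathbb E[|\zeta|^{C_0}\mid\Omega]\le C_*\tau^{C_0}$, and Jensen's inequality gives $\mathbb E[|\zeta|^d\mid\Omega]\le C\tau^d$ for $1\le d\le5$.

Let $\mu$ and $\sigma^2$ be the mean and variance of $\zeta$ given $\Omega$. Put $\hat\zeta=\zeta$ off $\Omega$, and $\hat\zeta=\mu\pm\sigma$ on $\Omega$ with an independent fair sign. Then $\hat\zeta$ has mean $0$ and variance $1$, and $|\hat\zeta|\le C\tau$. For $2\le d\le5$,
$$n^{-d/2}\,\mathbb E\bigl[(|\zeta|^d+|\hat\zeta|^d)\mathbf 1_\Omega\bigr]\le Cn^{-d/2}\tau^{d-C_0}\le Cn^{-2-d/4}\le Cn^{-5/2}.$$
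So $\xi=\hat\zeta/\sqrt n$ has all the required properties. ∎

We use the Marcinkiewicz–Zygmund inequality in the following form. If $t\ge2$ and the $v_a$ are independent, centered, bounded random vectors in a finite-dimensional Hilbert space, then
$$\mathbb E\Bigl\|\sum_a v_a\Bigr\|^t\le C_t\,\mathbb E\Bigl(\sum_a\|v_a\|^2\Bigr)^{t/2},\tag{MZ}$$
where $C_t$ depends only on $t$. This is symmetrization followed by the Khintchine–Kahane inequality [LT, Lemma 6.3 and Theorem 4.7].

**Lemma 5.** Let $x$ be an admissible vector of dimension at most $n$. Let $A$ be a deterministic square matrix whose rows and columns have Euclidean norm at most $L$. Then for every $t\ge2$,
$$\mathbb E\bigl|x^*Ax-\tfrac1n\operatorname{tr}A\bigr|^t\le C_t\,(L/\sqrt n)^t.$$

*Proof.* Put $Y=\sum_a|x_a|^4$. Each $n|x_a|^4$ is at most $K^4$ and has mean $O(1/n)$. Thus $\mathbb Ee^{nY}\le(1+C/n)^n\le C$, and so $\mathbb EY^{t/2}\le C_tn^{-t/2}$.

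By (MZ), the diagonal part $\sum_aA_{aa}(|x_a|^2-1/n)$ has $t$-th absolute moment at most $C_tL^t\,\mathbb E(Y+1/n)^{t/2}$, as required.

The off-diagonal part is four times the average, over all index sets $J$, of
$$Q_J=\sum_{a\in J,\ c\notin J}\bar x_aA_{ac}x_c.$$
By convexity it suffices to bound each $Q_J$. Apply (MZ) conditionally twice: first to the sum over $a\in J$, and then to the vector sum $\sum_{c\notin J}x_c\,(\bar x_aA_{ac})_{a\in J}$. This gives
$$
\mathbb E|Q_J|^t\le C_t\,\mathbb E\Bigl(\sum_{a\in J}\Bigl|\sum_{c\notin J}\bar x_aA_{ac}x_c\Bigr|^2\Bigr)^{t/2}
\le C_t^2\,\mathbb E\Bigl(\sum_{a,c}|A_{ac}|^2|x_a|^2|x_c|^2\Bigr)^{t/2}.
$$
The last double sum is at most $L^2Y$, because $2|x_a|^2|x_c|^2\le|x_a|^4+|x_c|^4$. ∎

## 5. The resolvent bound

**Proposition 6.** Let $X$ be an admissible $p\times n$ matrix with $y_0n\le p\le n$, and put $\eta_0=n^{\varepsilon-1}$. With overwhelming probability,
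$$\Gamma(X,E+\mathrm i\eta)\le C\Bigl(\log n+\frac{\eta_0}\eta\Bigr)\qquad\text{for all }0\le E\le n^2,\ \ 0<\eta\le n^2.$$

*Proof.* Write $y=p/n$, $r=\frac1n\operatorname{tr}R$ and $s=\frac1n\operatorname{tr}S$. The matrices $XX^*$ and $X^*X$ have the same nonzero eigenvalues, so
$$zr-zs=1-y\in[0,1].\tag{5}$$
We follow three continuous functions of $z$:
$$
\begin{aligned}
\Phi&=\max_{a,b}\max\bigl\{|zR_{aa}|,\ |zS_{bb}|,\ |zR_{aa}S_{bb}|\bigr\},\\
\Psi&=\max_{a,b}\max\bigl\{|(RX)_{ab}|,\ |(X^*R)_{ba}|\bigr\},\\
\Delta&=\max_{a,b}\max\bigl\{|1+zR_{aa}(1+s)|,\ |1+zS_{bb}(1+r)|\bigr\}.
\end{aligned}
$$
We show that $\Phi$ controls $\Psi$, that the two together make $\Delta$ small, and that small $\Delta$ makes $\Phi$ bounded. At the top height $\eta=n^2$ we have $\|R\|,\|S\|\le n^{-2}$ and $|z|\le2n^2$. So $\Phi\le2$ and $\Psi\le1$ there.

**Step 1: $\Phi$ controls $\Psi$.** For every vector $v$, the spectral theorem gives
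$$\|Rv\|^2=\|R^*v\|^2=\eta^{-1}\operatorname{Im}(v^*Rv).\tag{6}$$
Let $x=Xe_b$, so that $x^*Rx=1+zS_{bb}$. Then $\|Re_a\|^2\le|R_{aa}|/\eta$ and $\|Rx\|^2\le|zS_{bb}|/\eta$. Since $\partial_zR=R^2$, the Cauchy–Schwarz inequality gives
$$
|\partial_zR_{aa}|\le\frac{|R_{aa}|}\eta,\qquad
|\partial_z(zS_{bb})|\le\frac{|zS_{bb}|}\eta,\tag{7}
$$
$$
|\partial_z(RX)_{ab}|,\ |\partial_z(X^*R)_{ba}|\le\frac{|zR_{aa}S_{bb}|^{1/2}}\eta.\tag{8}
$$
Integrating (8) down from the top,
$$\Psi(E+\mathrm i\eta)\le1+\int_\eta^{n^2}\Phi(E+\mathrm it)^{1/2}\,\frac{dt}t.\tag{9}$$

**Step 2: $\Phi$ and $\Psi$ control $\Delta$.** This is the only probabilistic step. Let $\mathcal D=\{0\le E\le n^2,\ \eta_0\le\eta\le n^2\}$. We claim that, with overwhelming probability,
$$\Delta\le n^{-\varepsilon/4}(2\Phi+\Psi^2)\qquad\text{throughout }\mathcal D.\tag{10}$$

With $x=Xe_b$, let $A=(XX^*-xx^*-z)^{-1}$. This matrix is independent of $x$. The Sherman–Morrison formula reads
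$$A=R+\frac{Rxx^*R}{1-x^*Rx},$$
where $1-x^*Rx=-zS_{bb}\neq0$. It yields
$$
zS_{bb}(1+x^*Ax)=-1,\qquad zS_{bb}A_{aa}=zR_{aa}S_{bb}-(RX)_{ab}(X^*R)_{ba}.\tag{11}
$$
With (6), it also yields
$$|\operatorname{tr}A-\operatorname{tr}R|\le\frac{\|Rx\|^2}{|1-x^*Rx|}\le\frac1\eta.\tag{12}$$

By (6) applied to $A$, the rows and columns of $A$ have norm at most $L=(\max_a|A_{aa}|/\eta)^{1/2}$. On $\mathcal D$ we have $n\eta\ge n^\varepsilon$, and so
$$L/\sqrt n\le n^{-\varepsilon/2}\bigl(1+\max_a|A_{aa}|\bigr).$$
Apply Lemma 5 conditionally on $A$, with $t$ large, and use Markov's inequality and (12). For each $z\in\mathcal D$, with overwhelming probability,
$$|x^*Ax-r|\le\tfrac12n^{-\varepsilon/4}\bigl(1+\max_a|A_{aa}|\bigr).$$
Both sides are $O(n^3)$-Lipschitz on $\mathcal D$. Take a union bound over $b$ and over an $n^{-4}$-net of $\mathcal D$ with $O(n^{12})$ points. The inequality, without the factor $\frac12$, then holds for all $b$ and all $z\in\mathcal D$ with overwhelming probability. Multiplying it by $|zS_{bb}|$ and using (11) gives
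$$|1+zS_{bb}(1+r)|=|zS_{bb}|\,|r-x^*Ax|\le n^{-\varepsilon/4}(2\Phi+\Psi^2).$$
The same argument applies to $X^*$. It exchanges $R,r$ with $S,s$ and leaves $\Phi$ and $\Psi$ unchanged. This proves (10), which we assume from now on.

**Step 3: if $\Delta\le\frac12$ on the vertical segment from $z$ to $E+\mathrm in^2$, then $\Phi(z)\le C$.** The hypothesis and its averages over $a$ and $b$ give, on this segment,
$$|zR_{aa}(1+s)|\le\tfrac32,\qquad|zS_{bb}(1+r)|\le\tfrac32,\tag{13}$$
$$|zr(1+s)|\ge\tfrac y2,\qquad\tfrac12\le|zs(1+r)|\le\tfrac32.\tag{14}$$
We claim that $|1+r|$ and $|1+s|$ are both at least $y_0/42$ at $z$.

Suppose that $|z|\le10$. If $|1+r|\le1$, then (5) gives $|zs|\le21$, and (14) gives $|1+r|\ge1/42$. In the same way, if $|1+s|\le1$, then $|zr|\le21$ and $|1+s|\ge y/42$.

Suppose instead that $|z|>10$. This then holds on the whole segment, so $|r-s|\le1/10$ there by (5). At a point of the segment with $|s|=1/2$ we would have $|zs(1+r)|\ge10\cdot\frac12\cdot\frac25=2$, contradicting (14). Since $|s|\le n^{-2}$ at the top, continuity gives $|s|<1/2$ and $|r|<3/5$ throughout. This proves the claim.

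Now (13) bounds $|zR_{aa}|$ and $|zS_{bb}|$ by a constant. Moreover, (13) and (14) give $|S_{bb}|\le3|s|$, so
$$|zR_{aa}S_{bb}|\le\frac92\cdot\frac{|s|}{|1+s|}\le\frac92\Bigl(1+\frac{42}{y_0}\Bigr).$$

**Step 4: continuity.** Fix $E$. By (10), $\Delta<1/2$ at the top. Suppose that $\Delta$ first reaches $1/2$ at some height $\eta\ge\eta_0$ as we move down. Step 3 gives $\Phi\le C$ at all heights in $[\eta,n^2]$, and (9) gives $\Psi\le C\log n$ there. Then (10) gives
$$\Delta(E+\mathrm i\eta)\le Cn^{-\varepsilon/4}\log^2n<\tfrac12,$$
a contradiction. Hence $\Delta<1/2$, $\Phi\le C$ and $\Psi\le C\log n$ throughout $\mathcal D$.

**Step 5: heights below $\eta_0$.** By (7), both $\eta|R_{aa}|$ and $\eta|zS_{bb}|$ are nondecreasing in $\eta$. So $|zR_{aa}S_{bb}|^{1/2}\le C\eta_0/\eta$ for $\eta\le\eta_0$. Integrating (8) from $\eta$ to $\eta_0$ gives $\Psi\le C\log n+C\eta_0/\eta$. ∎

## 6. Proof of Theorem 1

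Set
$$\delta=n^{-(q-3)/10},\qquad h=\delta/n,\qquad F(X)=G\bigl(n\tilde\lambda_{j_1}(X),\dots,n\tilde\lambda_{j_k}(X)\bigr),$$
with $\tilde\lambda_j$ from Lemma 3.

**Reduction to $F$.** We may take $M$ and $M'$ independent. Apply Lemma 4 independently to all their entries, and call the resulting admissible matrices $Z$ and $Z'$. By Lemma 3(a) and a union bound over the entries,
$$\bigl|\mathbb EG(n\lambda_{j_1},\dots,n\lambda_{j_k})-\mathbb EF(Z)\bigr|\le C\|G\|_\infty n^{2-C_0/4}+CB\delta.\tag{15}$$
The same holds for $M'$ and $Z'$.

**One replacement.** Replace the entries of $Z$ by those of $Z'$, one at a time. Every intermediate matrix is admissible. Consider the step in which the $(a,b)$ entry $\xi$ of the current matrix $X$ is replaced by $\xi'$. Let $f(w)$ be the value of $F$ when that entry is set to $w\in\mathbb C$. The random function $f$ is independent of $(\xi,\xi')$.

Lemma 3 uses the heights $l\eta$ with $\eta=\delta n^{-1-\varepsilon}$. By Proposition 6, with overwhelming probability $X$ satisfies the hypothesis of Lemma 3(b) with
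$$\gamma=Cn^{2\varepsilon}/\delta\le Cn^{1/5}.$$
If $|w|\le Kn^{-1/4}$, then $|w-\xi|\le2Kn^{-1/4}\le1/(10\gamma)$. Lemma 3(b), the chain rule and $nh=\delta\le1$ therefore show that, with overwhelming probability,
$$\sup_{|w|\le Kn^{-1/4}}|\nabla^df(w)|\le CB\delta\gamma^d\qquad(1\le d\le5).\tag{16}$$
The event (16) depends only on $f$, so it is independent of $(\xi,\xi')$.

Condition on the other entries of $X$. If (16) holds, expand $f$ about $0$ to degree $q$, and compare its expectations at $\xi$ and $\xi'$.

* The constant terms cancel.
* For $1\le d\le q$, the terms of degree $d$ differ by at most $CB\delta\gamma^dn^{-5/2}$, by moment matching and Lemma 4.
* The remainders contribute at most $CB\delta\gamma^{q+1}n^{-(q+1)/2}$, by admissibility.

Since $\gamma\ge1$ and $q+1\le5$, the last bound dominates the others. If (16) fails, we use $|f|\le\|G\|_\infty$. Thus for every $D$,
$$|\mathbb Ef(\xi)-\mathbb Ef(\xi')|\le CB\delta\gamma^{q+1}n^{-(q+1)/2}+C_D\|G\|_\infty n^{-D}.$$

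**Summation.** There are at most $n^2$ steps, and the bound is uniform over them. For both $q=3$ and $q=4$, our choice of $\delta$ gives $\delta^{-(q+1)}n^{2-(q+1)/2}=1$. Taking $D=C_0/4$, we obtain
$$|\mathbb EF(Z)-\mathbb EF(Z')|\le CB\delta n^{10\varepsilon}+C\|G\|_\infty n^{2-C_0/4}.$$
Together with (15), this is (1) with $10\varepsilon$ in place of $\varepsilon$. ∎

## References

[BEKYY] A. Bloemendal, L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *Isotropic local laws for sample covariance and generalized Wigner matrices*, Electron. J. Probab. 19 (2014); arXiv:1308.5729.

[BKY] R. Bauerschmidt, A. Knowles, H.-T. Yau, *Local semicircle law for random regular graphs*, Comm. Pure Appl. Math. 70 (2017).

[BL] L. Benigni, P. Lopatto, *Optimal delocalization for generalized Wigner matrices*, Adv. Math. 396 (2022); arXiv:2007.09585.

[C] S. Chatterjee, *A generalization of the Lindeberg principle*, Ann. Probab. 34 (2006).

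[CMS] C. Cacciapuoti, A. Maltsev, B. Schlein, *Local Marchenko–Pastur law at the hard edge of sample covariance matrices*, J. Math. Phys. 54 (2013); arXiv:1206.1730.

[ESY] L. Erdős, B. Schlein, H.-T. Yau, *Local semicircle law and complete delocalization for Wigner random matrices*, Comm. Math. Phys. 287 (2009).

[EYY] L. Erdős, H.-T. Yau, J. Yin, *Bulk universality for generalized Wigner matrices*, Probab. Theory Related Fields 154 (2012).

[KM] A. Kafetzopoulos, A. Maltsev, *Local Marchenko–Pastur law at the hard edge of the sample covariance ensemble*, arXiv:2206.01971.

[KY] A. Knowles, J. Yin, *Eigenvector distribution of Wigner matrices*, Probab. Theory Related Fields 155 (2013); arXiv:1102.0057.

[LLM] B. Landon, P. Lopatto, J. Marcinek, *Comparison theorem for some extremal eigenvalue statistics*, Ann. Probab. 48 (2020); arXiv:1812.10022.

[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

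[PY] N. S. Pillai, J. Yin, *Universality of covariance matrices*, Ann. Appl. Probab. 24 (2014); arXiv:1110.2501.

[TV1] T. Tao, V. Vu, *Random matrices: universality of local eigenvalue statistics*, Acta Math. 206 (2011).

[TV2] T. Tao, V. Vu, *Random matrices: universality of local eigenvalue statistics up to the edge*, Comm. Math. Phys. 298 (2010).

[TV3] T. Tao, V. Vu, *Random covariance matrices: universality of local statistics of eigenvalues*, Ann. Probab. 40 (2012); arXiv:0912.0966.

[TV4] T. Tao, V. Vu, *A central limit theorem for the determinant of a Wigner matrix*, Adv. Math. 231 (2012).

[W] K. Wang, *Random covariance matrices: universality of local statistics of eigenvalues up to the edge*, Random Matrices Theory Appl. 1 (2012); arXiv:1104.4832.

[Z] A. Zhang, *Quantitative gap universality for Wigner matrices*, arXiv:2507.20442.
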